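\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\p{\partial}
\def\bp{\overline{\partial}}
\def\ii{\sqrt{-1}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\PP{\mathbb P}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\ev{\operatorname{ev}}
\def\FS{\omega_{FS}}

\title{Polynomial curves and the Frankel conjecture\\ in Sasaki geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of He and Sun that a compact simply connected Sasaki manifold with positive transverse bisectional curvature is a weighted Sasaki sphere. There are two steps. First, minimizing the $L^4$ norm of $\bp$ produces a polynomial curve in the K\"ahler cone that misses the vertex. Second, the closure of a family of such curves of least degree is a copy of the cone itself. Translating the parameter of the curves moves the vertex, which must therefore be a smooth point. The proof uses no Ricci flow, no theory of harmonic or stable maps, and no reduction to positive characteristic.
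\end{abstract}

\section{Introduction and main results}

Frankel conjectured that projective spaces are the only compact complex manifolds carrying a K\"ahler metric of positive bisectional curvature. This was proved by Mori \cite{Mori} and by Siu and Yau \cite{SY}. He and Sun \cite[Theorem 1.1]{HS} found the counterpart in Sasaki geometry, where the single model is replaced by a family. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[He--Sun]\label{T-main}
Suppose that the compact Sasaki manifold $(M^{2n+1},g)$, $n\ge1$, is simply connected and that its transverse bisectional curvature is positive. Then there is a biholomorphism from the K\"ahler cone $X$ of $M$ onto $\C^{n+1}\setminus\{0\}$ which carries the Reeb vector field to
\[
\xi_a=\sum_{i=0}^n a_i\Big(x_i\frac{\p}{\p y_i}-y_i\frac{\p}{\p x_i}\Big),\qquad a_0,\dots,a_n>0 .
\]
In particular $M$ is a weighted Sasaki sphere: it is diffeomorphic to $S^{2n+1}$, and $g$ is a simple Sasaki metric.
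\end{thm}

The terminology is recalled in Section \ref{S-2}. The Sasaki structure is allowed to be irregular. We do not assume the K\"ahler case, so, as in \cite{HS}, it comes out as a consequence.

\begin{cor}[Mori, Siu--Yau]\label{C-Frankel}
If a compact connected K\"ahler manifold $Z$ of dimension $n$ has positive bisectional curvature, then $Z$ is biholomorphic to $\PP^n$.
\end{cor}

We know of two earlier routes to Theorem \ref{T-main}. He and Sun run the Sasaki--Ricci flow, which subconverges to a soliton by the Perelman type estimates of \cite{Collins,He}. They then vary the Reeb field until the soliton becomes Einstein. This requires deformation and compactness theorems for solitons, and a rigidity theorem to keep the complex structure from jumping in the limits.

The second route is algebraic, and is the closest to ours. Li and Zhou \cite{LZ} sketch a proof that an orbifold with ample tangent bundle is a finite quotient of a weighted projective space. This applies to the quotient of $M$ by a nearby periodic Reeb flow. They obtain a rational curve with at most one orbifold point from bend-and-break for twisted stable maps in positive characteristic. They then compute its splitting type, and recover the orbifold from the tangent map of the family and a weighted blow-up. Rational curves have also been constructed analytically, under much weaker positivity than ours, by Du, Guo and Xie \cite{DGX} and by Li, Sun, Wang and Zhou \cite{LSWZ}. Those constructions use holomorphic discs and Gromov compactness, and their statements do not control orbifold points.

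We work on the cone, where there are no orbifold points. After a small change of the Reeb field, $X\cup\{0\}$ is a weighted homogeneous affine variety. A \emph{polynomial curve} is a nonconstant polynomial map $\C\to X$; by definition it misses the vertex. To find one we minimize $\int|\bp^TU|^4$, where $U$ is a twisted map from $\PP^1$ to $X$ and $\bp^T$ is the transverse part of $\bp$. A minimizer gives a holomorphic map by a pointwise computation, with no regularity theory. If a minimizing sequence degenerates instead, a single rescaling gives a holomorphic limit, because the exponent is larger than two.

Next we take the polynomial curves of least degree with a given leading term. In the model $\C^{n+1}\setminus\{0\}$ these are parallel lines $t\mapsto x+tp$. We show that in general the closure of one component of this family is identified with $X\cup\{0\}$ by evaluation at $t=0$. The substitution $t\mapsto t+1$ is an automorphism of this closure which moves the vertex. So the vertex is smooth, and it only remains to linearize the Reeb flow.

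Several ingredients are borrowed. Varying a sphere along a holomorphic section is the idea of Siu and Yau \cite{SY}. Raising the exponent of an energy and rescaling come from Sacks and Uhlenbeck \cite{SU}, who perturb the full energy. Curves of least degree through a fixed point are Mori's tool \cite{Mori}, and our polynomial curves are lifts to the cone of the orbifold curves used in \cite{LZ}; see also \cite{FZ} for polynomial curves on cones. Recognizing projective space by a vector field of negative weight on a cone goes back to Mori--Sumihiro \cite{MS} and Wahl \cite{Wahl}. What appears to be new is the use of the quartic $\bp$-energy, and the identification of the space of curves with the cone. Beyond textbook material we quote only two general theorems, neither of which assumes anything about bisectional curvature: the Kodaira embedding theorem for cones (Theorem \ref{T-embed}) and the unobstructedness of curves with vanishing $H^1$ (Theorem \ref{T-def}).

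Section \ref{S-2} fixes notation. Section \ref{S-3} proves Theorem \ref{T-main} and Corollary \ref{C-Frankel}, assuming three propositions on polynomial curves. The first, on existence, is proved in Section \ref{S-4}. The other two, on deformation and compactness, are proved in Section \ref{S-5}. Section \ref{S-6} lists some questions.

\section{Preliminaries in Sasaki geometry}\label{S-2}

\subsection{Sasaki manifolds and weighted spheres}\label{S-2-1}

A general reference is \cite{BG}. A Sasaki structure on $(M,g)$ is a complex structure $J$ on $X=M\times\R_+$ for which $g_X=dr^2+r^2g$ is K\"ahler. The K\"ahler form is $\frac{\ii}{2}\p\bp r^2$, and the Reeb field is $\xi=J(r\p_r)$. We identify $M$ with $\{r=1\}$ and put
\[
\zeta=\tfrac12(r\p_r-\ii\,\xi),\qquad \theta=2\p\log r,\qquad \omega^T=\ii\,\p\bp\log r .
\]
Then $\zeta$ is a holomorphic vector field, $\theta(\zeta)=1$ and $d\theta=2\ii\,\omega^T$.

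The form $\omega^T$ defines a K\"ahler metric $g^T$ on the local leaf spaces of $\zeta$. The projections to these spaces are Riemannian submersions for the complete metric $r^{-2}g_X$. Let $TX$ be the holomorphic tangent bundle. The Hermitian holomorphic bundle
\[
Q=TX/\C\zeta\cong\ker\theta
\]
is locally the pull-back of the tangent bundle of a leaf space. In K\"ahler normal coordinates $y$ on a leaf space,
\begin{equation}\label{e-normal}
g^T_{i\bar j}=\delta_{ij}-R^T_{i\bar jk\bar l}\,y^k\bar y^l+O(|y|^3).
\end{equation}
Positivity of the transverse bisectional curvature means that $R^T(V,\bar V,W,\bar W)>0$ for all nonzero $V,W$ in the same fibre of $Q$.

Following \cite{HS}, a Sasaki structure is \emph{simple} if it is isomorphic to one induced by a K\"ahler cone metric on $\C^{n+1}\setminus\{0\}$, with the standard complex structure, whose Reeb field is $\xi_a$ for some $a\in\R_+^{n+1}$. The Sasaki manifold is then a \emph{weighted Sasaki sphere}.

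From now on $M$ satisfies the hypotheses of Theorem \ref{T-main}.

\subsection{Deformation to a periodic Reeb flow}\label{S-2-2}

We recall a standard approximation \cite{Ruk}. Let $\T$ be the closure of the Reeb flow in the isometry group of $M$. It is a torus acting holomorphically on $X$. For $\xi'$ close to $\xi$ in its Lie algebra, the field $-J\xi'$ is invariant under dilations, and $(-J\xi')\log r$ lies between two positive constants. So there is a unique function $r'>0$ on $X$ with
\[
r'|_M=1,\qquad (-J\xi')\log r'=1 .
\]
It is $\T$-invariant, and it tends to $0$ exactly when $r$ does. As $\xi'\to\xi$ we have $r'\to r$ smoothly near $M$. Hence, for $\xi'$ close enough, $\frac{\ii}{2}\p\bp r'^2$ is a K\"ahler cone metric with Reeb field $\xi'$ and positive transverse bisectional curvature. Indeed, both positivity conditions hold along the compact set $M$, and then everywhere by homogeneity. Take $\xi'$ rational, and replace $r'$ by a positive power so that the Reeb flow has least period $2\pi$. This only rescales the transverse metric.

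\emph{Except in the proofs of Theorem \ref{T-main} and Corollary \ref{C-Frankel}, we use this new structure and drop the primes.} Thus $\zeta$ generates an effective holomorphic $\C^*$-action, with $r(\lambda\cdot x)=|\lambda|\,r(x)$, which preserves $\theta$, $\omega^T$ and $r^{-2}g_X$. The cone $X$ is the complement of the zero section in a negative orbifold line bundle over $X/\C^*$, and the Kodaira--Baily embedding theorem takes the following form.

\begin{thm}[{\cite[Section 3]{vC}; see also \cite[Section 2]{RT}}]\label{T-embed}
Let $X$ be the cone of a compact Sasaki manifold whose Reeb flow has period $2\pi$. There are positive integers $w_1,\dots,w_N$ and a holomorphic embedding $X\subset\C^N\setminus\{0\}$ such that $X\cup\{0\}$ is a closed algebraic subvariety of $\C^N$ and
$\lambda\cdot x=(\lambda^{w_1}x_1,\dots,\lambda^{w_N}x_N)$.
\end{thm}

We fix such an embedding and set $r(0)=0$. By homogeneity, $r$ is comparable to $\max_i|x_i|^{1/w_i}$.

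\subsection{Twisted spheres}\label{S-2-3}

For $k\in\Z$, let $X_k\to\PP^1$ be the quotient of $(\C^2\setminus\{0\})\times X$ by the action $(z,x)\mapsto(\lambda z,\lambda^k\cdot x)$. It is a locally trivial algebraic bundle with fibre $X$. Its sections are the maps
\[
U:\C^2\setminus\{0\}\to X,\qquad U(\lambda z)=\lambda^k\cdot U(z).
\]
The pull-backs $U^*TX$ and $U^*Q$ descend to $\PP^1$, and we always regard them as bundles there. The scalar $(0,1)$-form $\theta(\bp U)$ descends too. So does the $Q$-component of $dU$, which we split by type as $\p^TU+\bp^TU$.

In the chart $z=(1,t)$, let $f(t)$ be the projection of $U(1,t)$ to a local leaf space. Then $\p^TU=\p f$ and $\bp^TU=\bp f$, and $U^*Q$ carries the metric and the Levi-Civita connection $\nabla$ pulled back by $f$. With $\FS=\ii\,\p\bp\log(1+|t|^2)$ as the metric on $\PP^1$, we have
\[
U^*\omega^T=\big(|\p^TU|^2-|\bp^TU|^2\big)\FS .
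\]

We call $U$ \emph{normalized} if $\theta(\bp U)=0$. For such $U$, the norm of $\bp U$ in the metric $r^{-2}g_X$ is $|\bp^TU|$. Given $\varphi:\PP^1\to\C$, replacing $U$ by $e^\varphi\cdot U$ adds $\bp\varphi$ to $\theta(\bp U)$, and changes neither $|\bp^TU|$ nor $\deg U^*Q$. Since $H^{0,1}(\PP^1)=0$, every smooth section can be normalized in this way.

Finally, define a function on $\PP^1$ by
\[
\phi_U=\log r(U(z))-k\log|z| .
\]
Suppose that $U$ is smooth and normalized. Then $U^*\theta$ is a $(1,0)$-form with real part $d\log r(U)$, so it equals $2\p\log r(U)$. Applying $d$ gives
\begin{equation}\label{e-phi}
\ii\,\p\bp\phi_U=\Big(|\p^TU|^2-|\bp^TU|^2-\frac k2\Big)\FS .
\end{equation}

\section{Proof of the main theorem}\label{S-3}

\subsection{Polynomial curves}\label{S-3-1}

The following is proved in Section \ref{S-4}.

\begin{prop}\label{P-exist}
There is a polynomial curve in $X$, that is, a nonconstant polynomial map $u=(u^1,\dots,u^N):\C\to\C^N$ with $u(\C)\subset X$.
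\end{prop}

The \emph{degree} of $u$ is $\max_i(\deg u^i)/w_i$. The degrees of polynomial curves are positive rational numbers with bounded denominators, so there is a least one. Call it $d$.

Let $\cP$ be the finite dimensional vector space of maps $u:\C\to\C^N$ of the form
\[
u^i(t)=\sum_{0\le l\le dw_i}c_{il}\,t^l .
\]
The \emph{leading term} of $u\in\cP$ is $\ell(u)=\lim_{t\to+\infty}t^{-d}\cdot u(t)$. Its $i$-th entry is $c_{i,dw_i}$ if $dw_i$ is an integer, and is zero otherwise. Fix a polynomial curve of degree $d$, and let $p$ be its leading term. Then $p\ne0$, so $p\in X$. Put
\[
\cA=\{u\in\cP:\ell(u)=p\},\qquad \cM=\{u\in\cA:u(\C)\subset X\},\qquad \ev(u)=u(0).
\]
The affine space $\cA$ has a distinguished point $\gamma$, given by $\gamma^i(t)=p_it^{dw_i}$. It vanishes at $t=0$, and maps $\C^*$ onto the orbit $\Lambda=\C^*\cdot p$, which is a closed smooth complex curve in $X$.

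Two connected groups act on $\cA$ and preserve $\cM$. They are the \emph{translations} $u\mapsto u(\,\cdot+c)$, $c\in\C$, and the \emph{dilations}
\[
(D_\lambda u)(t)=\lambda^d\cdot u(t/\lambda),\qquad\lambda>0 .
\]
Since $D_\lambda$ multiplies $c_{il}$ by $\lambda^{dw_i-l}$, we have $D_\lambda u\to\gamma$ as $\lambda\to0$.

The next two propositions are proved in Section \ref{S-5}. Closures are taken in $\cA$.

\begin{prop}\label{P-smooth}
The set $\cM$ is a complex submanifold of $\cA$, and $\ev:\cM\to X$ is a submersion.
\end{prop}

\begin{prop}\label{P-compact}
Every point of $\overline\cM\setminus\cM$ is a translate of $\gamma$. The map $\ev:\overline\cM\to X\cup\{0\}$ is proper, and vanishes only at $\gamma$.
\end{prop}

\subsection{The main argument}\label{S-3-2}

\begin{thm}\label{T-vertex}
There is a complex manifold $\widehat X=X\cup\{o\}$, containing $X$ as an open complex submanifold, in which $x\to o$ if and only if $r(x)\to0$.
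\end{thm}

\begin{proof}
Suppose first that $n\ge2$. Let $\cN$ be a connected component of $\cM$. It is preserved by translations and dilations, so $\gamma\in\overline\cN$. By Proposition \ref{P-smooth}, $\cN\cap\ev^{-1}(\Lambda)$ is a complex submanifold of $\cN$ of positive codimension. Its complement $\cN^\circ$ is therefore connected and dense in $\cN$. By Proposition \ref{P-compact}, $\ev$ maps $\overline\cN\setminus\cN$ into $\Lambda\cup\{0\}$, and so
\[
\ev:\cN^\circ\to X\setminus\Lambda
\]
is a proper submersion. Its fibres are compact complex submanifolds of an affine space, hence finite. Thus it is a covering map. Since $X$ is simply connected and $\Lambda$ has real codimension $2n\ge4$, the base is simply connected, and the covering is a biholomorphism.

By Hartogs' theorem, its inverse extends across $\Lambda$ to a holomorphic map $\sigma:X\to\cA$. By continuity, $\sigma(X)\subset\overline\cN$, the map $\ev\circ\,\sigma$ is the identity of $X$, and $\sigma\circ\ev$ is the identity of $\overline\cN\setminus\{\gamma\}$. So $\sigma$ is an embedding with image $\overline\cN\setminus\{\gamma\}$. In particular, $\overline\cN$ is a complex submanifold of $\cA$ near each of its points other than $\gamma$.

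The translation $u\mapsto u(\,\cdot+1)$ is an affine automorphism of $\cA$ which preserves $\overline\cN$ and does not fix $\gamma$. Hence $\overline\cN$ is a complex submanifold near $\gamma$ as well. Take $\widehat X=\overline\cN$ and $o=\gamma$. The assertion about convergence follows from Proposition \ref{P-compact}.

The case $n=1$ is classical (compare \cite{Belgun}), and we recall the argument. The orbifold fundamental group of the orbifold Riemann surface $X/\C^*$ is a quotient of $\pi_1(X)$, so it is trivial. Hence the genus is zero, and there are at most two cone points, since otherwise the group would map onto a nontrivial triangle group. If their orders are $a,b\ge1$, the group is $\Z/\gcd(a,b)$. So $a$ and $b$ are coprime and $X/\C^*=\PP(a,b)$. An orbifold line bundle on $\PP(a,b)$ is determined by its degree in $\frac1{ab}\Z$, so the negative ones are the $\cO(-l)$, $l\ge1$. Thus $\C^2\setminus\{0\}$, with weights $(a,b)$, is an $l$-fold covering of $X$. Simple connectivity forces $l=1$, and we take $\widehat X=\C^2$.
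\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
We return to the original $r$ and $\xi$. Theorem \ref{T-vertex} remains true for them, because the two radial functions of Section \ref{S-2-2} tend to zero together. The torus $\T$ preserves $r$, so it acts continuously on $\widehat X$, fixing $o$. Each of its elements is holomorphic, by Riemann's extension theorem.

We linearize by Cartan's averaging. Choose a holomorphic chart $F_0$ centred at $o$, with values in $T_o\widehat X$ and with differential the identity at $o$. Then
\[
F=\int_\T(d\tau_o)^{-1}\circ F_0\circ\tau\;d\tau
\]
is a $\T$-equivariant chart on some neighbourhood $\{r<\epsilon\}$ of $o$. Identify $T_o\widehat X$ with $\C^{n+1}$ so that $\T$ acts diagonally. Then $F_*\xi=\xi_a$ for some $a\in\R^{n+1}$.

Let $\Psi_s$ be the flow of $r\p_r=-J\xi$. As $F$ is holomorphic, $F\circ\Psi_s=L_s\circ F$ for $s\le0$, where $L_s=\operatorname{diag}(e^{a_0s},\dots,e^{a_ns})$. Since $\Psi_s(x)\to o$ as $s\to-\infty$, every $a_i$ is positive. The formula
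\[
F=L_s\circ F\circ\Psi_{-s},\qquad s\gg0,
\]
now extends $F$ to an injective holomorphic map $\widehat X\to\C^{n+1}$ with $F_*\xi=\xi_a$. It is onto, because its image is an $L_s$-invariant neighbourhood of $0$.

Thus $F_*g_X$ is a K\"ahler cone metric on $\C^{n+1}\setminus\{0\}$ with Reeb field $\xi_a$, which says that $g$ is simple. Each nonzero orbit of $L_s$ meets both $F(M)$ and the unit sphere exactly once, transversally. So $M$ is diffeomorphic to $S^{2n+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C-Frankel}]
We argue as in \cite{HS}. The manifold $Z$ is simply connected \cite{Kob} and has $b_2=1$ \cite{GK}. So a multiple of its K\"ahler form is the curvature of a circle bundle $M$ with primitive Chern class. This $M$ is a simply connected Sasaki manifold whose transverse metric is a multiple of the metric of $Z$. Apply Theorem \ref{T-main}. The circle acts freely, so all the $a_i$ are equal, and $Z=X/\C^*=\PP^n$.
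\end{proof}

\section{Existence of polynomial curves}\label{S-4}

We consider sections of $X_k$ of Sobolev class $W^{1,4}$. They are continuous, and the smooth sections are dense among them. Set
\[
E(U)=\int_{\PP^1}|\bp^TU|^4\,\FS .
\]
The bundle $X_1$ has a continuous section, hence a smooth one. Indeed, fix $x\in X$, put $U(t,1)=x$ for $|t|\le1$, and let $U(1,t)$, $|t|\le1$, be a disc in $X$ spanning the loop $t\cdot x$, $|t|=1$. If $U$ is a section of $X_1$, then $|z|^{-2}\cdot U(\bar z)$ is a section of $X_{-1}$, and the two pull-backs of $Q$ have opposite degrees.

We may therefore fix $k\in\{1,-1\}$ so that $X_k$ has $W^{1,4}$ sections with $\deg U^*Q\ge0$. Call these sections \emph{admissible}, and let $E_0$ be the infimum of $E$ over them. Admissibility is an open and closed condition for uniform convergence.

\subsection{The second variation}

\begin{lem}\label{L-second}
If $U$ is admissible and $E(U)=E_0$, then $\bp^TU=0$.
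\end{lem}

\begin{proof}
We first check that $\nabla^{0,1}$ makes $U^*Q$ a holomorphic bundle. Locally $\nabla_{\bar t}=\p_{\bar t}+B$, where $B$ is a matrix with entries in $L^4$. On a disc of radius $\rho$, the Cauchy transform $T$ maps $L^4$ to $W^{1,4}$, and $\|Th\|_\infty\le C\rho^{1/2}\|h\|_4$. For small $\rho$, the equation $G=I-T(BG)$ thus has a solution uniformly close to $I$, by contraction. The columns of $G$ form a $W^{1,4}$ frame killed by $\nabla_{\bar t}$, and two such frames differ by a holomorphic matrix.

By Riemann--Roch, $h^0(U^*Q)\ge\deg U^*Q+n>0$. So there is a $W^{1,4}$ section $V$ of $U^*Q$ with $\nabla_{\bar t}V=0$ and with finitely many zeros. View $V$ as a vector field along $U$ orthogonal to the leaves. For $\epsilon\in\C$ put $U_\epsilon=\exp_U(\epsilon V)$, using the $\C^*$-invariant metric $r^{-2}g_X$. This is an admissible section. Horizontal geodesics project to geodesics, so in holomorphic coordinates on a leaf space the projection of $U_\epsilon$ is
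\[
f^i_\epsilon=f^i+\epsilon V^i-\tfrac12\epsilon^2\,\Gamma^i_{jl}(f)V^jV^l+O(|\epsilon|^3).
\]

Put $W_\epsilon=(1+|t|^2)\,\p_{\bar t}f_\epsilon$ and $W=W_0$, so that $|W_\epsilon|=|\bp^TU_\epsilon|$. The maps $f$ and $V$ are differentiable at almost every $t$. Fix such a $t$, and use the coordinates \eqref{e-normal} centred at $f(t)$. There $\p_{\bar t}V^i=0$, so $W_\epsilon=W+\epsilon^2b+O(|\epsilon|^3)$ for some vector $b$. Hence
\[
|W_\epsilon|^2=|W|^2+2\operatorname{Re}\big(\epsilon^2\langle b,W\rangle\big)-|\epsilon|^2R^T(W,\bar W,V,\bar V)+O(|\epsilon|^3).
\]
The density $|W_\epsilon|^4$ is a quartic polynomial in the first derivatives of $f$ and $V$, whose coefficients are smooth functions of $(\epsilon,t,f,V)$. So we may differentiate under the integral sign. Since the expansion has no linear term, minimality gives
\[
0\le\p_\epsilon\p_{\bar\epsilon}E(U_\epsilon)\big|_{\epsilon=0}=-2\int_{\PP^1}|W|^2\,R^T(W,\bar W,V,\bar V)\,\FS .
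\]
The curvature is positive and $V\ne0$ almost everywhere, so $W=0$ almost everywhere.
\end{proof}

\subsection{A growth bound}

\begin{lem}\label{L-growth}
There are constants $A,C>0$ with the following property. Let $U$ be a smooth normalized section of $X_k$ with $E(U)\le E_0+1$. If $0<s\le1$ and $\phi_U\le1$ on $\{|t|\le s\}$, then
\begin{equation}\label{e-growth}
\phi_U(t)\le C+A\log\frac{1+|t/s|^2}{1+|t|^2}\qquad\text{for all }t\in\C .
\end{equation}
\end{lem}

\begin{proof}
The function $h=\frac12+|\bp^TU|^2$ is bounded in $L^2$ in terms of $E_0$. So its mean value $h_0$ is at most a constant $A$. Let $\psi$ be the solution of $\ii\,\p\bp\psi=(h-h_0)\FS$ with mean zero. The Green function of $\PP^1$ is square integrable, so $|\psi|\le C_1$ for a constant $C_1$. By \eqref{e-phi}, $\ii\,\p\bp(\phi_U+\psi)\ge-A\,\FS$. Therefore
\[
\phi_U+\psi+A\log(1+|t|^2)-A\log|t/s|^2
\]
is subharmonic on $\{|t|\ge s\}\cup\{\infty\}$. On the boundary circle it is at most $1+C_1+A\log2$, and the maximum principle gives \eqref{e-growth} for $|t|\ge s$. For $|t|\le s$ the estimate holds by hypothesis.
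\end{proof}

\begin{proof}[Proof of Proposition \ref{P-exist}]
We use the following standard fact. If maps $v_\nu:\C\to\C^N$ are locally uniformly bounded and $\bp v_\nu$ is bounded in $L^4_{loc}$, then a subsequence converges locally uniformly and weakly in $W^{1,4}_{loc}$. This follows from the interior $L^4$ estimate for $\bp$ and the compact embedding $W^{1,4}\subset C^0$ on discs.

Take smooth admissible sections $U_\nu$ with $E(U_\nu)\to E_0$, and normalize them. Write $\phi_\nu=\phi_{U_\nu}$. After a unitary change of $z$ and a dilation of $X$, we may assume that
\[
\min\phi_\nu=\phi_\nu(0)=0 .
\]
Let $s_\nu$ be the largest $s\in(0,1]$ such that $\phi_\nu\le1$ on $\{|t|\le s\}$. Passing to a subsequence, we are in one of two cases.

\emph{Case 1: $s_\nu$ is bounded away from zero.} By \eqref{e-growth}, $0\le\phi_\nu\le C-2A\log s_\nu$. So the sections $U_\nu$ stay in a compact subset of $X_k$. As they are normalized, $\bp U_\nu$ is bounded in $L^4$. Apply the fact above in the two standard charts. A subsequence converges, uniformly and weakly in $W^{1,4}$, to an admissible section $U$. Both $\theta(\bp U)$ and $\bp^TU$ are linear in $\bp U$, with coefficients continuous in $U$. Hence $U$ is normalized, and $E(U)\le E_0$ by weak lower semicontinuity.

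By Lemma \ref{L-second}, $U$ is holomorphic. Its components are homogeneous of degrees $kw_i$ on $\C^2\setminus\{0\}$, so $k=1$ and they are polynomials. The map $t\mapsto U(1,t)$ is nonconstant, since $r(U(1,t))=|t|\,r(U(1/t,1))\to\infty$ as $t\to\infty$. It is a polynomial curve.

\emph{Case 2: $s_\nu\to0$.} Put $v_\nu(t)=U_\nu(1,s_\nu t)$. Then $\log r(v_\nu(t))-\phi_\nu(s_\nu t)\to0$ locally uniformly, and by \eqref{e-growth}
\[
0\le\phi_\nu(s_\nu t)\le C+A\log(1+|t|^2).
\]
So the $v_\nu$ map each disc $\{|t|\le R\}$ into a fixed compact subset of $X$, on which the Euclidean metric is comparable to $r^{-2}g_X$. A change of variables gives
\[
\int_{|t|\le R}|\p_{\bar t}v_\nu|^4\le C_R\,s_\nu^2\,E(U_\nu)\longrightarrow0 .
\]
Thus a subsequence converges locally uniformly to a holomorphic map $v:\C\to X$ with
\[
1\le r(v)\le e^C(1+|t|^2)^A .
\]
By Liouville's theorem $v$ is polynomial. It is nonconstant, because $r(v(0))=1$, while $\max_{|t|\le1}r(v)=e$ by the choice of $s_\nu$.
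\end{proof}

\section{Local deformation and compactness}\label{S-5}

\subsection{Local deformation of polynomial curves}

Write $d=k/m$ with positive integers $k$ and $m$; this $k$ is unrelated to the sign chosen in Section \ref{S-4}. Let $\cH$ be the space of holomorphic sections of $X_k$. These are $N$-tuples of homogeneous polynomials of degrees $kw_i$, and they form a locally closed algebraic subset of the vector space of all such tuples. The normal bundle of a section $U$ in the smooth variety $X_k$ is $U^*TX$. So the basic theorem on deformations of compact submanifolds reads as follows.

\begin{thm}[{\cite{Kodaira}; \cite[Sections I.2 and II.1]{Kollar}}]\label{T-def}
If $U\in\cH$ and $H^1(\PP^1,U^*TX)=0$, then $\cH$ is smooth at $U$, with tangent space $H^0(\PP^1,U^*TX)$.
\end{thm}

\begin{lem}\label{L-ample}
For every $U\in\cH$, the bundle $U^*TX$ is a direct sum of line bundles of positive degree.
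\end{lem}

\begin{proof}
By Grothendieck's splitting theorem, it suffices to show that every holomorphic section $\alpha$ of the dual bundle is zero. The holomorphic one-form $\alpha\circ dU$ on $\C^2\setminus\{0\}$ is invariant under scaling. Its coefficients are homogeneous of degree $-1$, so they vanish. Evaluating it on the Euler field gives $k\,\alpha(\zeta)=0$. Thus $\alpha$ is a section of $(U^*Q)^*$.

Let $V$ be the section of $U^*Q$ metrically dual to $\alpha$. The Bochner formula gives
\[
\p_t\p_{\bar t}|\alpha|^2=|\nabla_t\alpha|^2+R^T(\p_tf,\overline{\p_tf},V,\bar V)\ge0 .
\]
So $|\alpha|$ is constant on $\PP^1$, and it vanishes wherever $\p^TU\ne0$. There is such a point, as one sees by integrating \eqref{e-phi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-smooth}]
By Lemma \ref{L-ample}, $H^1(U^*TX)=0$ for all $U\in\cH$, and sections of $U^*TX$ take arbitrary values at two given points. Hence $\cH$ is a manifold, and
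\[
\cH\to X\times X,\qquad U\mapsto\big(U(0,1),U(1,0)\big)
\]
is a submersion. So $\cH_p=\{U\in\cH:U(0,1)=p\}$ is a manifold, and the map $q:\cH_p\to X$, $q(U)=U(1,0)$, is a submersion.

To $u\in\cP$ associate its homogenization
\[
U(z_0,z_1)=z_0^k\cdot u(z_1^m/z_0^m),\qquad\text{that is,}\qquad U^i=\sum_lc_{il}\,z_0^{kw_i-ml}z_1^{ml}.
\]
Then $U(0,1)=\ell(u)$ and $U(1,0)=u(0)$. The group of $m$-th roots of unity $\mu$ acts on $\cH$ by $U\mapsto U(z_0,\mu z_1)$. It preserves $\cH_p$, because $\mu^k\cdot p=p$; recall that $p_i=0$ unless $m$ divides $kw_i$. Homogenization is linear and injective. It identifies $\cM$ with the fixed set of this group in $\cH_p$, and $\ev$ with the restriction of $q$.

The fixed set of a finite group of biholomorphisms is a complex submanifold, whose tangent vectors are the invariant ones. Since $q$ is invariant, averaging a tangent vector over the group does not change its image under $dq$. So $q$ remains a submersion on the fixed set.
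\end{proof}

\subsection{Compactness of curves of least degree}

\begin{proof}[Proof of Proposition \ref{P-compact}]
Suppose that $u_\nu\in\cM$ converge to $u\in\cA\setminus\cM$. Then $u$ takes values in $X\cup\{0\}$ and has a zero, so
\[
\epsilon_\nu=\min_\C r(u_\nu)\longrightarrow0 .
\]
The minimum is attained at some $t_\nu$, and is positive. The $t_\nu$ are bounded, because the $u_\nu$ have bounded coefficients and a fixed nonzero leading term. Pass to a subsequence with $t_\nu\to c$, and replace $u_\nu$ and $u$ by their translates by $t_\nu$ and $c$. We may then assume that $t_\nu=0$, and must show that $u=\gamma$.

Choose $s_\nu>0$ with $\max_{|t|\le s_\nu}r(u_\nu)=2\epsilon_\nu$, and put
\[
v_\nu(t)=\epsilon_\nu^{-1}\cdot u_\nu(s_\nu t).
\]
These elements of $\cP$ are uniformly bounded on the unit disc, so a subsequence converges to some $v\in\cP$. We have $r(v)\ge1=r(v(0))$ and $\max_{|t|\le1}r(v)=2$. Thus $v$ is a polynomial curve of degree at most $d$. By the minimality of $d$, its leading term is nonzero:
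\[
\lim_{\nu\to\infty}\,(s_\nu^d/\epsilon_\nu)\cdot p=\ell(v)\ne0 .
\]
Hence $\epsilon_\nu$ is comparable to $s_\nu^d$, and $s_\nu\to0$. Since $u_\nu(t)=\epsilon_\nu\cdot v_\nu(t/s_\nu)$, the coefficient of $t^l$ in $u_\nu^i$ is $O(s_\nu^{dw_i-l})$. This tends to zero for $l<dw_i$, so $u=\gamma$.

As $\gamma(c)\ne0$ for $c\ne0$, it follows that $\gamma$ is the only zero of $\ev$ on $\overline\cM$. Fix a norm on $\cP$. On the compact set $K=\{v\in\overline\cM:\|v-\gamma\|=1\}$ we have $r(v(0))\ge\delta$ for some $\delta>0$. Every $u\in\overline\cM\setminus\{\gamma\}$ equals $D_\lambda v$ for some $v\in K$ and $\lambda>0$, and then $r(u(0))\ge\delta\lambda^d$. So a bound on $u(0)$ bounds $\lambda$, and hence bounds $u$. This proves that $\ev$ is proper.
\end{proof}

\section{Discussion}\label{S-6}

We end with three questions suggested by the proof.

\begin{enumerate}
\item The curvature hypothesis enters the proof of Theorem \ref{T-main} only through Lemmas \ref{L-second} and \ref{L-ample}. The second needs only the ampleness of $U^*Q$, while the first uses the transverse K\"ahler metric. Is there an equally short proof of Proposition \ref{P-exist} when $X/\C^*$ is only assumed to have ample tangent bundle, as in \cite{LZ}?

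\item If the curvature is only nonnegative, $U^*TX$ may have trivial summands, and $\ev$ need not be a submersion. Can the classification in that case \cite{HS2} be recovered from the space $\cM$?

\item The method of \cite{HS} also yields a converse to Theorem \ref{T-main}: every weighted Sasaki sphere has a transverse K\"ahler deformation which is a soliton of positive transverse bisectional curvature. Our argument constructs no such metrics. Can positively curved metrics be found for all weights without solving the soliton equation?
\end{enumerate}

\end{document}
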